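\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Integral forms for the Monster Lie algebra and its universal enveloping algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\newtheorem{corol}[rema]{Corollary}
\theoremstyle{definition}\newtheorem{exam}[rema]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\II}{{I\!I}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\numberwithin{equation}{section}

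\begin{document}
\maketitle

\begin{abstract}
\noindent We show that the Monster Lie algebra has a Monster-invariant integral form which is self-dual in every degree, and that the fake monster Lie algebra also has a self-dual integral form. We then construct an analogue of Kostant's integral form in the universal enveloping algebra of the Monster Lie algebra, and thus a formal group over $\Z$ which acts on the self-dual form. As an application, we obtain groups and highest weight modules for the Monster Lie algebra over every commutative ring.
\end{abstract}

\section{Introduction}

The Monster Lie algebra $\fm$ is the Lie algebra which Borcherds built from the moonshine module $V^\natural$ of \cite{FLM} in order to prove the Conway--Norton conjecture (\cite{B3}). It is graded by the even unimodular lattice $\II$ of signature $(1,1)$, and the Monster $\M$ acts on it. Using the Leech lattice vertex operator algebra $V_\Lambda$ in place of $V^\natural$ gives the fake monster Lie algebra (\cite{B2}). Integral forms of $\fm$ are needed for modular moonshine (\cite{B4}), and for any theory of Chevalley groups attached to $\fm$. The model is $E_8$. It has a self-dual integral form, and this form is preserved by Kostant's integral form of the universal enveloping algebra.

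The closest earlier work is \cite{B5}, where Borcherds constructed a Kostant form, and hence a formal group over $\Z$, for the fake monster Lie algebra. He also proved an integral no-ghost theorem, which shows that the natural lattice in a root space is self-dual at the primes not dividing the root. After Carnahan found a self-dual integral form of $V^\natural$ in \cite{C}, Carnahan and Urano used this theorem to obtain an integral form of $\fm$ whose primitive root spaces are self-dual (\cite{CU}). Groups attached to $\fm$ have been constructed in characteristic zero (\cite{CJM}; see also the survey \cite{Ca}). This leaves two problems, which to our knowledge have been open since \cite{B5}. Do these Lie algebras have integral forms which are self-dual at all roots? Does $\fm$ itself have a formal group over $\Z$? We answer both questions affirmatively.

Our approach has parallels with McRae's work \cite{M2} on tensor powers of $L(\frac{1}{2},0)$. There one passes to a tensor product whose central charge makes the Virasoro relations integral. One then proves that an operator is integral without finding any basis, by using commutation relations to reduce the question to generators and finally to lowest weight vectors. The difficulty which remains in \cite{M2} is that the resulting lattices may be smaller than their graded $\Z$-duals, and the same difficulty is present at the imprimitive roots of $\fm$.

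Our first main result, Theorem \ref{selfdual}, is that every unitary vertex operator algebra of central charge $24$ with a self-dual integral form containing $\omega$ yields a self-dual integral form of the corresponding Lie algebra. We add the ghost system as a further tensor factor and take semi-infinite cohomology over $\Z$, modulo torsion. The duality and the bracket on this cohomology are due to \cite{FGZ} and \cite{LZ1} in characteristic zero. The observation here is that both are integral, so that self-duality follows without an integral vanishing theorem.

Our second main result, Theorem \ref{kostant}, is that $U(\fm)$ has an $\M$-invariant integral form which is a Hopf algebra, preserves the self-dual form of $\fm$, and has a Poincar\'{e}--Birkhoff--Witt basis of generalized divided powers. It contains the whole self-dual lattice in each primitive root space. Ordinary divided powers cannot be used for this purpose (Example \ref{naive}). The construction of \cite{B5} does not apply directly either, since it uses explicit formulas for roots of norms $2$ and $0$, while all but one of the simple roots of $\fm$ have negative norm.

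The proof rests on an integrality criterion in the spirit of \cite{M2}. We show that certain formal automorphisms of $V^\natural\otimes V_\II$ are integral as soon as they are integral on four vectors which generate the second factor. This lets us transport automorphisms from the Leech lattice to the moonshine module without any computation in twisted modules. (Orbifolds were used in \cite{CU} to transport divided powers for the Virasoro algebra.) To supply enough automorphisms on the lattice side, we combine Borcherds's formulas with $p$-adic isometries.

The paper is organized as follows. Section 2 recalls the integral forms of lattice vertex algebras and of $V^\natural$, and Section 3 recalls Lie algebras of physical states. Section 4 constructs the self-dual forms. Section 5 treats Hopf algebras spanned by coefficients of group-like series, and Section 6 constructs the group-like series we need. Section 7 obtains the integral form of $U(\fm)$. Section 8 gives applications and says what remains undecided. We use the standard notation for vertex algebras from \cite{FLM} and \cite{FHL}.

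\section{Integral forms in vertex algebras}

Vertex algebras are defined over $\Q$ unless otherwise indicated. Throughout, $R$ is either $\Z$ or the ring of integers in a finite unramified extension of some $\Q_p$, and $K$ is its field of fractions. Subscripts $R$ and $K$ denote extension of scalars.

An \textit{integral form} of a vertex algebra is a vertex subring which is the $\Z$-span of a homogeneous basis. It is \textit{self-dual} if the invariant bilinear form, normalized by $\langle\vac,\vac\rangle=-1$, identifies it with its graded $\Z$-dual. We use the same terms for graded Lie algebras with an invariant form.

Let $L$ be an even unimodular lattice of any signature. Recall that $V_L=\coprod_{\beta\in L}\pi_\beta$, where $\pi_\beta=M(1)\otimes e^\beta$, and that
\begin{equation}\label{latticeop}
 Y(e^\beta,x)=S(\beta,x)\exp\Big(-\sum_{n>0}\frac{\beta(n)}{n}x^{-n}\Big)e_\beta\,x^{\beta(0)},
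 \qquad S(\beta,x)=\exp\Big(\sum_{n>0}\frac{\beta(-n)}{n}x^n\Big).
\end{equation}
Let $S_L\subseteq M(1)$ be the ring generated by the coefficients of all $S(\beta,x)$. The following facts are standard; see \cite{B1}, \cite{B5}, \cite{DG} and \cite{M1}.

\begin{propo}\label{latticeform}
The group $V_{L,\Z}=\coprod_\beta S_L\otimes e^\beta$ is a self-dual integral form of $V_L$ containing $\omega$. It is generated by the $e^{\pm\beta}$ for $\beta$ in any basis of $L$. The pairing on $S_L$ given by
\begin{equation}\label{hall}
 \Big(\prod_i S(\gamma_i,s_i),\,\prod_j S(\gamma'_j,t_j)\Big)\mapsto\prod_{i,j}(1-s_it_j)^{(\gamma_i,\gamma'_j)}
\end{equation}
is perfect in each weight.
\end{propo}

By continuity, $S_L\otimes\Z_p$ contains the coefficients of $S(\gamma,x)$ for all $\gamma\in L\otimes\Z_p$. It is therefore preserved by all isometries of $L\otimes\Z_p$.

We need the following form of Carnahan's theorem:

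\begin{theo}\label{carnahan}
The moonshine module has an $\M$-invariant self-dual integral form $V^\natural_\Z$ containing $\omega$, with the following property. For every prime $p$ there are a prime $r\neq p$, an unramified extension $R$ of $\Z_p$ containing the $r$th roots of unity, an automorphism $\sigma$ of $V_{\Lambda,R}$ of order $r$, and a subgroup $H\cong(\Z/r\Z)^2$ of $\M$, such that
\begin{equation}\label{orbifold}
 (V^\natural_R)^g\cong(V_{\Lambda,R})^\sigma
\end{equation}
as vertex operator algebras over $R$ for every $g\neq 1$ in $H$.
\end{theo}

\begin{rema}
The last property is part of the construction in \cite{C} Section 3; see also the summary at the end of \cite{CU} Section 2. For distinct $r,s\in\lbrace 2,3,5,7\rbrace$, the form $V^\natural_\Z\otimes\Z[1/rs,e^{\pi i/rs}]$ is an order $r$ orbifold of the standard form of $V_\Lambda$, and the dual automorphism lies in class $r$B. One takes $H$ to be an $r$B-pure subgroup of order $r^2$. If $r$ and $s$ differ from $p$, then this coefficient ring maps to an unramified extension of $\Z_p$.
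\end{rema}

\section{Lie algebras of physical states}

Let $\II=\Z^2$ with $((m,n),(m',n'))=-mn'-m'n$. Suppose $V$ is a vertex operator algebra of central charge $24$ such that $V\otimes\C$ is unitary and $V_{(0)}=\Q\vac$. Suppose also that $V_\Z$ is a self-dual integral form containing $\omega$. Then
\begin{equation*}
 W=V\otimes V_\II=\coprod_{\alpha\in\II}W_\alpha,\qquad W_\alpha=V\otimes\pi_\alpha,
\end{equation*}
has central charge $26$, and $W_\Z=V_\Z\otimes V_{\II,\Z}$ is self-dual and contains $\omega$.

Let $P=\coprod P_\alpha$ be the space of primary vectors of weight $1$ in $W$, and let $N$ be the radical of the invariant form on $P$. Set $P_R=P_K\cap W_R$. For $a\in P_\alpha$ and $a'\in P_{-\alpha}$ we have
\begin{equation}\label{formonP}
 a_1a'=\langle a,a'\rangle\vac.
\end{equation}
The zero mode $a_0$ of $a\in P$ is a skew-adjoint derivation of $W$ commuting with the Virasoro algebra. The quotient $\fm(V)=P/N$ is a Lie algebra under $[\bar a,\bar a']=\overline{a_0a'}$, with a nondegenerate invariant form. Its degree zero part is $P_0=V_{(1)}\oplus(\II\otimes\Q)$.

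By the no-ghost theorem (\cite{GT}, \cite{B3}), $\fm(V)_{(m,n)}\cong V_{(1+mn)}$ for $(m,n)\neq 0$. When $V=V_\Lambda$, everything is graded by $\Lambda\oplus\II$. In this finer grading, $\dim P_\beta/N_\beta$ for $\beta\neq 0$ is the rank of $S_\Lambda$ in weight $1-(\beta,\beta)/2$ (\cite{B2}).

The Monster Lie algebra is $\fm=\fm(V^\natural)$. It decomposes as $\fn^-\oplus\fh\oplus\fn^+$ according to the sign of the first coordinate of the degree, where $\fh=\II\otimes\Q$. By \cite{B3}, $\fn^\pm$ is generated by the spaces $\fm_{\pm(1,n)}$. The integral no-ghost theorem of \cite{B5} and \cite{CU} gives:

\begin{theo}\label{noghost}
Suppose $V=V^\natural$ and $\alpha=(m,n)\notin p\II$. Then the images of $P_{\Z_p,\alpha}$ and $P_{\Z_p,-\alpha}$ in $\fm_{\Q_p}$ are perfectly paired over $\Z_p$, and each is isomorphic to the weight $1+mn$ part of $V^\natural_{\Z_p}$ as a $\Z_p[\M]$-module.
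\end{theo}

We next recall the semi-infinite complex from \cite{FGZ} and \cite{LZ1}. The ghost vertex superalgebra $F$ is generated by odd vectors $b$ and $c$, of weights $2$ and $-1$ and ghost numbers $-1$ and $1$. Their vertex operators are $\sum b(n)x^{-n-2}$ and $\sum c(n)x^{-n+1}$, and the only non-zero anticommutators are $[b(m),c(n)]_+=\delta_{m+n,0}$. Let $F_\Z$ be the vertex subring generated by $b$ and $c$.

The zero mode $Q$ of $\omega\otimes c+\vac\otimes{:}bc\,\partial c{:}$ is an odd derivation of $W\otimes F$ satisfying
\begin{equation}\label{brst}
 Q^2=0,\qquad [Q,b(n)]_+=L^{\mathrm{tot}}(n),
\end{equation}
where the $L^{\mathrm{tot}}(n)$ are the Virasoro operators of $W\otimes F$. The \textit{relative complex} $C(\alpha)$ is the common kernel of $b(0)$ and $L^{\mathrm{tot}}(0)$ in $W_\alpha\otimes F$, graded by ghost number. It is finite dimensional, and on it
\begin{equation}\label{reldiff}
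 Q=\sum_{n\neq 0}L(n)c(-n)-\sum_{\substack{m>n\\ m,\,n,\,m+n\neq 0}}(m-n)\,c(-m)c(-n)b(m+n).
\end{equation}
The cohomological no-ghost theorem is the following (\cite{FGZ}, \cite{LZ2}):

\begin{theo}\label{fgz}
For $\alpha\neq 0$, the map $a\mapsto a\otimes c$ induces an isomorphism from $\fm(V)_\alpha$ onto $H^1(C(\alpha))$.
\end{theo}

\section{Self-dual integral forms in $\fm(V)$}

Since $\omega\in W_\Z$, the operator $Q$ preserves $W_\Z\otimes F_\Z$. Thus $C_\Z(\alpha)=C(\alpha)\cap(W_\Z\otimes F_\Z)$ is a complex of free abelian groups of finite rank. For $\alpha\neq 0$, define $\fm(V)_{\Z,\alpha}$ to be the image of $H^1(C_\Z(\alpha))$ in $\fm(V)_\alpha$. Set $\fm(V)_{\Z,0}=P_{\Z,0}$. Our first main result is:

\begin{theo}\label{selfdual}
The group $\fm(V)_\Z=\coprod_\alpha\fm(V)_{\Z,\alpha}$ is a self-dual integral form of the Lie algebra $\fm(V)$. It contains the image of $P_\Z$ and is preserved by all automorphisms of the vertex operator algebra $V_\Z$.
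\end{theo}
\begin{proof}
The second assertion is immediate from the definition.

We first prove self-duality. In degree zero it follows from the self-duality of $W_\Z$. For the other degrees, note that the kernel of $b(0)$ in $F_\Z$ has a basis of vectors
\begin{equation*}
 f_{I,J}=\prod_{i\in I}b(-i)\prod_{j\in J}c(-j)\cdot c,
\end{equation*}
where $I$ and $J$ are finite sets of positive integers. Give it the bilinear form for which $\langle c,c\rangle=1$, and for which $b(n)$ and $c(n)$ are adjoint to $b(-n)$ and $c(-n)$, respectively, when $n\neq 0$. Then $f_{I,J}$ pairs to $\pm 1$ with $f_{J,I}$ and to zero with the other basis vectors. Taking the tensor product with the form on $W_\Z$, we get perfect pairings
\begin{equation*}
 C^k_\Z(\alpha)\times C^{2-k}_\Z(-\alpha)\rightarrow\Z.
\end{equation*}

The three ghost operators in each cubic term of \eqref{reldiff} anticommute, so the adjoint of $c(-m)c(-n)b(m+n)$ is $c(n)c(m)b(-m-n)$. This is the term indexed by $(-n,-m)$, which has the same coefficient. As $L(n)$ is adjoint to $L(-n)$, we see that $Q$ is self-adjoint. Hence $C_\Z(-\alpha)$ is the dual complex of $C_\Z(\alpha)$. By the universal coefficient theorem,
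\begin{equation*}
 H^1(C_\Z(-\alpha))\rightarrow\mathrm{Hom}(H^1(C_\Z(\alpha)),\Z)
\end{equation*}
is surjective with finite kernel. Since $\langle a\otimes c,a'\otimes c\rangle=\langle a,a'\rangle$, this says that the invariant form of $\fm(V)$ pairs $\fm(V)_{\Z,\alpha}$ and $\fm(V)_{\Z,-\alpha}$ perfectly.

We now prove closure under brackets. Following \cite{LZ1}, set $D_u=(b(-1)u)_0$ for $u\in C(\alpha)$. This operator preserves weights because $b(-1)u$ has weight $1$. In vertex algebra notation $b(-1)=b_0$ and $b(0)=b_1$, so the supercommutator formula gives
\begin{equation*}
 [b(0),D_u]=(b(-1)b(-1)u)_1+(b(0)b(-1)u)_0=0.
\end{equation*}
Thus $D_u$ maps $C(\beta)$ to $C(\alpha+\beta)$. If $u\in C_\Z(\alpha)$, it maps $C_\Z(\beta)$ to $C_\Z(\alpha+\beta)$. Moreover, \eqref{brst} and $(L^{\mathrm{tot}}(-1)u)_0=0$ imply
\begin{equation}\label{homotopy}
 [Q,D_u]=-D_{Qu}.
\end{equation}

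Take $\xi=\bar a\in\fm(V)_{\Z,\alpha}$ and $\eta\in\fm(V)_{\Z,\beta}$. By definition, there is an $s\in C^0(\alpha)$ such that the cocycle $u=a\otimes c+Qs$ is integral; for $\alpha=0$ we take $s=0$. We have $D_{a\otimes c}=a_0\otimes 1$. So by \eqref{homotopy}, $D_u$ is an integral chain map which is homotopic over $\Q$ to $a_0\otimes 1$. It follows that $[\xi,\eta]\in\fm(V)_\Z$ when $\beta$ and $\alpha+\beta$ are non-zero.

The case $\beta=0$, $\alpha\neq 0$ follows by antisymmetry, and the case $\alpha=\beta=0$ holds because $W_\Z$ is a vertex subring. Finally, suppose $\alpha+\beta=0$. For all $h\in\fm(V)_{\Z,0}$ we have $\langle h,[\xi,\eta]\rangle=\langle[h,\xi],\eta\rangle\in\Z$, so $[\xi,\eta]\in\fm(V)_{\Z,0}$ by self-duality.
\end{proof}

\begin{corol}\label{monsterform}
The Monster and fake monster Lie algebras have self-dual integral forms. The form $\fm_\Z$ of the Monster Lie algebra is $\M$-invariant, and if $\alpha\notin p\II$, then $\fm_{\Z_p,\alpha}$ is the image of $P_{\Z_p,\alpha}$.
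\end{corol}
\begin{proof}
Apply Theorem \ref{selfdual} to $V^\natural_\Z$ and $V_{\Lambda,\Z}$. For the last assertion, the images of $P_{\Z_p,\pm\alpha}$ are perfectly paired by Theorem \ref{noghost}, and they lie in the perfectly paired lattices $\fm_{\Z_p,\pm\alpha}$. This forces equality.
\end{proof}

We will need to know that certain automorphisms of $W_R$ also preserve $\fm(V)_R$.

\begin{defi}
Suppose $\alpha\neq 0$. A vector $a\in P_{K,\alpha}$ is \textit{integrable} over $R$ if there are $a^{(k)}\in P_{K,k\alpha}$ for $k\geq 1$, with $a^{(1)}=a$, such that all coefficients of
\begin{equation}\label{phi}
 \varphi(t)=\sum_{k\geq 0}\varphi_kt^k=\exp\Big(\sum_{k\geq 1}a^{(k)}_0t^k\Big)
\end{equation}
preserve $W_R$.
\end{defi}

\begin{lemma}\label{descends}
In this situation, the coefficients of $\bar\varphi(t)=\exp(\sum\bar a^{(k)}t^k)\in U(\fm(V)_K)[[t]]$ preserve $\fm(V)_R$ in the adjoint representation.
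\end{lemma}
\begin{proof}
Take $\eta\in\fm(V)_{R,\beta}$. The operator $\varphi_k\otimes 1$ is a chain map $C_R(\beta)\rightarrow C_R(\beta+k\alpha)$, so $\bar\varphi_k\eta\in\fm(V)_R$ if $\beta$ and $\beta+k\alpha$ are non-zero. If $\beta=0$, we use instead that $\varphi_k$ preserves $P_R$. The same remarks apply to $\varphi^{-1}$. If $\beta+k\alpha=0$, then $\langle\bar\varphi_k\eta,h\rangle=\langle\eta,(\bar\varphi^{-1})_kh\rangle\in R$ for all $h\in\fm(V)_{R,0}$, and we conclude by self-duality.
\end{proof}

\section{Hopf algebras spanned by group-like series}

In this section $\fa$ is a Lie algebra over $K$ graded by a lattice $\Gamma$, and $M$ is a free $R$-module such that $M_K$ is a faithful $\fa$-module.

\begin{defi}
An \textit{integral series} is an element $\varphi$ of $U(\fa)[[t_1,\ldots,t_j]]$, for some $j$, such that:
\begin{enumerate}
\item $\varphi$ has constant term $1$, and $\Delta\varphi=\varphi\otimes\varphi$;
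\item for some $\alpha_1,\ldots,\alpha_j\in\Gamma$, the coefficient of each $t_1^{k_1}\cdots t_j^{k_j}$ has degree $\sum k_i\alpha_i$;
\item all coefficients of $\varphi$ preserve $M$.
\end{enumerate}
We write $U(\fa,M)$ for the $R$-span of the coefficients of all integral series.
\end{defi}

Inverses of integral series, and products of integral series in disjoint variables, are integral series. Hence $U(\fa,M)$ is a graded Hopf $R$-subalgebra of $U(\fa)$. It preserves every tensor power of $M$. Note also that the logarithm of an integral series has coefficients in $\fa$.

\begin{lemma}\label{faithful}
The algebra $U(\fa)$ acts faithfully on $\coprod_{k\geq 0}M_K^{\otimes k}$.
\end{lemma}
\begin{proof}
Suppose $u$ acts as zero and has Poincar\'{e}--Birkhoff--Witt degree $k\geq 1$. Apply $(\mathrm{id}-\varepsilon)^{\otimes k}$ to the iterated coproduct of $u$, where $\varepsilon$ is the counit. The result is a non-zero element of $\fa^{\otimes k}$, so it acts non-trivially on $M_K^{\otimes k}$. But its action is the alternating sum, over subsets $T\subseteq\lbrace 1,\ldots,k\rbrace$, of the action of $u$ on the factors indexed by $T$. This is a contradiction.
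\end{proof}

Call $\fa$ \textit{positive} if there is a homomorphism $\Gamma\rightarrow\Z$, called the height, such that $\fa$ is concentrated in positive heights and is finite dimensional in each height. For such $\fa$, call a graded Hopf $R$-subalgebra $B\subseteq U(\fa)$ \textit{smooth} if it is finitely generated in each height, and if its graded dual $A$ has the property that $A/pA$ is reduced for every prime $p$.

Following \cite{B5}, a \textit{lifting} in $B$ of $\xi\in\fa_\alpha$ is a group-like series $\sum_k\xi^{[k]}t^k$ with $\xi^{[0]}=1$, $\xi^{[1]}=\xi$ and $\xi^{[k]}\in B_{k\alpha}$. The next two propositions are graded counterparts of the results on structural bases in \cite{B5}. We prove them with Borel's theorem, which is used in a similar way for quasisymmetric functions in \cite{BR}.

\begin{propo}\label{issmooth}
If $\fa$ is positive, then $U(\fa,M)$ is smooth.
\end{propo}
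\begin{proof}
In each height $U(\fa)$ is finite dimensional. By Lemma \ref{faithful}, finitely many matrix coefficients of tensor powers of $M$ separate its elements. These take values in $R$ on $U(\fa,M)$, which proves finite generation.

Each integral series $\varphi$ defines a ring homomorphism $A\rightarrow R[[t_1,\ldots,t_j]]$ by $f\mapsto f(\varphi)$. Suppose $f$ is nilpotent modulo $p$. Since $R/pR$ is a field or zero, $f(\varphi)\equiv 0$ modulo $p$ for every $\varphi$. Thus $f$ takes values in $pR$ on $U(\fa,M)$, that is, $f\in pA$.
\end{proof}

\begin{propo}\label{pbw}
Suppose $\fa$ is positive and $B\subseteq U(\fa)$ is smooth.
\begin{enumerate}
\item Every homogeneous $\xi\in B\cap\fa$ has a lifting in $B$. If $\xi$ is fixed by a graded Hopf automorphism $\sigma$ of $B$ whose order is finite and invertible in $R$, then it has a lifting fixed by $\sigma$.
\item Choose liftings for an ordered homogeneous basis $\lbrace\xi_i\rbrace$ of $B\cap\fa$. Then the finite ordered products $\prod_i\xi_i^{[k_i]}$ form an $R$-basis of $B$.
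\end{enumerate}
\end{propo}
\begin{proof}
We use the Hopf--Borel theorem: a connected graded commutative Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one generator (\cite{MM} Theorem 7.11, applied after doubling the grading). It follows that $A$ becomes a polynomial algebra over $K$ and over each residue field of $R$. The number of generators in each height is determined by the Poincar\'{e} series, so it is the same over all of these fields.

Consequently, if $I$ is the augmentation ideal of $A$, then $I/I^2$ is free over $R$. Any $\Gamma$-graded section $s:I/I^2\rightarrow I$ induces a surjection $\mathrm{Sym}(I/I^2)\rightarrow A$, which is an isomorphism by comparison of ranks.

The module $B\cap\fa$ of primitive elements is the graded dual of $I/I^2$. Given $\xi$, consider the ring homomorphism $A\rightarrow R[t]$ sending $s(f)$ to $\xi(f)t$. Its coefficients form a lifting of $\xi$. In the presence of $\sigma$ we make $s$ equivariant by averaging, and then the lifting is fixed by $\sigma$. This proves (1).

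For (2), the ordered product of the liftings, taken in separate variables, defines a graded ring homomorphism $A\rightarrow R[t_1,t_2,\ldots]$. It is an isomorphism on indecomposables, and hence an isomorphism. The ordered products are the basis dual to the monomials in the $t_i$.
\end{proof}

\section{Integrable vectors}

We begin with the integrality criterion. It holds for every $V$ as in Section 3.

\begin{propo}\label{criterion}
Let $\varphi$ be a series of the form \eqref{phi}, where $\alpha\neq 0$ and $a^{(k)}\in P_{K,k\alpha}$. Suppose that $\varphi(t)(\vac\otimes e^\beta)\in W_R[[t]]$ for $\beta=\pm(1,0),\pm(0,1)$. Then every $\varphi_k$ preserves $W_R$.
\end{propo}
\begin{proof}
The series $\varphi$ respects all vertex algebra products, so by Proposition \ref{latticeform} it maps $\vac\otimes V_{\II,R}$ into $W_R[[t]]$. Let $k\geq 1$, and assume that $\varphi_j$ preserves $W_R$ for $j<k$. For $u\in\vac\otimes V_{\II,R}$ and $w\in W_R$ we then have
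\begin{equation}\label{almostcommute}
 \varphi_k(u_nw)-u_n\varphi_k(w)=\sum_{i=1}^k\varphi_i(u)_n\varphi_{k-i}(w)\in W_R.
\end{equation}
The vectors $v\otimes\vac$ for $v\in V_R$ generate $W_R$ as a $V_{\II,R}$-module. So it suffices to show that $z=\varphi_k(v\otimes\vac)$ lies in $W_R$.

Choose $\beta\in\II$ with $(\beta,\alpha)<0$, and take $u=\vac\otimes e^\beta$. Since $u_n(v\otimes\vac)=0$ for $n\geq 0$, \eqref{almostcommute} shows that the coefficients of the negative powers of $x$ in $Y(u,x)z$ lie in $W_R$. This remains true after applying $e_\beta^{-1}S(-\beta,x)$, which is a power series with coefficients preserving $W_R$. Since $z$ has degree $k\alpha$, \eqref{latticeop} shows that the resulting series is
\begin{equation*}
 x^{k(\beta,\alpha)}\exp\Big(-\sum_{n>0}\frac{\beta(n)}{n}x^{-n}\Big)z.
\end{equation*}
The coefficient of the negative power $x^{k(\beta,\alpha)}$ is $z$, so $z\in W_R$.
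\end{proof}

Now take $V=V_\Lambda$, so that $W=V_L$ for $L=\Lambda\oplus\II$. We write elements of $L$ as $(\lambda;m,n)$ and set $\kappa=(0;1,-1)$ and $\rho=(0;0,1)$. These vectors have norms $2$ and $0$, and $(\kappa,\rho)=-1$. Choose signs so that $e_{k\rho}=e_\rho^k$. For $\gamma\in\Lambda$ and $k\in\Z$, the vector $\gamma(-1)e^{k\rho}$ lies in $P$. Its zero mode $A_\gamma(k)$ is one of the operators of \cite{DDF}. Set
\begin{equation*}
 E^\pm_\gamma(t)=\exp\Big(\sum_{k>0}\frac{A_\gamma(\pm k)}{k}t^k\Big).
\end{equation*}
The following lemma is due to Borcherds (\cite{B1}, \cite{B5}); we include a short proof.

\begin{lemma}\label{borcherds}
The coefficients of $\exp(t(e^\kappa)_0)$ and of $E^\pm_\gamma(t)$ preserve $V_{L,\Z}$.
\end{lemma}
\begin{proof}
These series are automorphisms, so it is enough to apply them to the generators $e^\beta$, where $\beta\in\Lambda$ or $\beta=\pm\rho,\pm(0;1,0)$. For these $\beta$ we have $\vert(\beta,\kappa)\vert\leq 1$, so $\exp(t(e^\kappa)_0)e^\beta$ is $e^\beta$ or $e^\beta\pm te^{\beta+\kappa}$.

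For the other series it is enough by symmetry to treat $E^+_\gamma$. If $(\beta,\rho)=0$, then $E^+_\gamma(t)e^\beta=(1-te_\rho)^{-(\gamma,\beta)}e^\beta$. If $(\beta,\rho)=1$, then $e^\beta$ is fixed. There remains $\beta=(0;1,0)$, for which $(\beta,\rho)=-1$.

Let $\mathcal{A}$ be the commutative ring generated by the coefficients of $u(x)=e_\rho S(\rho,x)$. On the space generated from $e^\beta$ by $\mathcal{A}$ and the $\gamma(-n)$, the operator $Y(e^{k\rho},x)$ acts as $(x^{-1}u(x))^k$. Let $w\in t\mathcal{A}[[t]]$ be the solution of $w=tu(w)$. Then
\begin{equation*}
 1-tx^{-1}u(x)=(1-w/x)v(x),\qquad v(x)=1-t\,\frac{u(x)-u(w)}{x-w}\in 1+t\mathcal{A}[[t,x]].
\end{equation*}
Write $\log v(x)=\sum_{n\geq 0}\ell_nx^n$ and $\gamma(x)=\sum\gamma(n)x^{-n-1}$. On this space $\gamma(0)=0$, so
\begin{equation*}
 \log E^+_\gamma(t)=-\mathrm{Res}_x\,\gamma(x)\log(1-tx^{-1}u(x))=\sum_{n>0}\frac{\gamma(-n)}{n}w^n-\sum_{n>0}\ell_n\gamma(n).
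\end{equation*}
The Heisenberg relations now give
\begin{equation*}
 E^+_\gamma(t)e^\beta=\big(v(0)/v(w)\big)^{(\gamma,\gamma)/2}S(\gamma,w)e^\beta,
\end{equation*}
which is integral because $(\gamma,\gamma)$ is even.
\end{proof}

\begin{propo}\label{latticeint}
Suppose $\beta\in L$ and $\beta\notin pL$. For every $a\in P_{\Z_p,\beta}$ there are $a^{(k)}\in P_{\Q_p,k\beta}$, with $a^{(1)}-a\in N_{\Q_p}$, such that the coefficients of \eqref{phi} preserve $V_{L,\Z_p}$.
\end{propo}
\begin{proof}
If $(\beta,\beta)>2$, then $P_\beta=0$. So we may assume $(\beta,\beta)=2-2d$ with $d\geq 0$. We first prove the proposition for $\beta'=\kappa+d\rho$, which has the same norm as $\beta$.

We have $A_\gamma(k)\gamma'(-1)e^{l\rho}=k(\gamma,\gamma')\rho(-1)e^{(k+l)\rho}$. When $k+l\neq 0$, this vector lies in the image of $L(-1)$. Therefore
\begin{equation}\label{ddf}
 [A_\gamma(k),A_{\gamma'}(l)]=k(\gamma,\gamma')\delta_{k+l,0}\,\rho(0).
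\end{equation}
Also $A_\gamma(\mp k)e^{\pm\kappa}=0$ for $k>0$, since $\kappa-k\rho$ has norm greater than $2$. Let $T^\pm$ be the $\Z_p$-span of the coefficients of total degree $d$ in all products
\begin{equation*}
 E^\pm_{\gamma_1}(s_1)\cdots E^\pm_{\gamma_j}(s_j)e^{\pm\kappa}.
\end{equation*}
Then $T^\pm\subseteq P_{\Z_p,\pm\beta'}$ by Lemma \ref{borcherds}. By \eqref{ddf} and skew-adjointness, the pairing between these two kinds of products is \eqref{hall}, up to an overall sign. So $T^+$ and $T^-$ are perfectly paired, and their rank is that of $S_\Lambda$ in weight $d$. By the no-ghost theorem they span $P_{\Q_p,\pm\beta'}$ modulo $N_{\Q_p}$.

Given $a\in P_{\Z_p,\beta'}$, let $a'\in T^+$ be the vector having the same pairings with $T^-$ as $a$. Then $a'-a\in N_{\Q_p}$.

Let $\fa$ be the Lie algebra of operators on $V_{L,\Q_p}$ spanned by the zero modes of vectors in $P_{\Q_p,(\lambda;m,n)}$ with $m>0$. It is $L$-graded. It is positive for the height $2m+n$, because its degrees satisfy $(\lambda,\lambda)\leq 2+2mn$. For $E=E^+_{\gamma_1}(s_1)\cdots E^+_{\gamma_j}(s_j)$, the series $\exp(t(Ee^\kappa)_0)$ acts as $E\exp(t(e^\kappa)_0)E^{-1}$, so it is an integral series for $\fa$. Taking coefficients of $t$ shows that $a'_0\in U(\fa,V_{L,\Z_p})$. By Propositions \ref{issmooth} and \ref{pbw}, $a'_0$ has a lifting $\varphi$, and the logarithm of $\varphi$ provides the required $a^{(k)}$.

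We now pass from $\beta'$ to $\beta$. Choose signs so that $e_{k\beta'}=e_{\beta'}^k$ and $e_{k\beta}=e_\beta^k$. For $j\in\Z$, let $X_j$ be the set of $\delta\in L\otimes\Z_p$ with $(\delta,\beta')=j$. For $\delta\in X_j$, the usual formulas make
\begin{equation*}
 M_\delta=\coprod_{k\in\Z}M(1)_{\Q_p}\otimes e^{\delta+k\beta'}
\end{equation*}
a module for the vertex algebra $\coprod_k\pi_{k\beta'}\otimes\Q_p$, with $e_{\beta'}$ acting as the shift in $k$. It contains the lattice $\coprod_k(S_L\otimes\Z_p)\otimes e^{\delta+k\beta'}$.

For fixed $j$, the vector $\delta$ enters these formulas only through the eigenvalues of the operators $h(0)$. So each matrix coefficient of $\varphi_k$ on $M_\delta$ is a polynomial function of $\delta\in X_j$. When $\delta\in L$, the module $M_\delta$ and its lattice occur in $V_{L,\Q_p}$, so these polynomials take values in $\Z_p$ on $L\cap X_j$. This set is dense in $X_j$, since $(L,\beta')=\Z$. Hence $\varphi_k$ preserves the lattice in $M_\delta$ for every $j$ and every $\delta\in X_j$.

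The vectors $\beta$ and $\beta'$ are primitive and have equal norms in the regular quadratic module $L\otimes\Z_p$, whose quadratic form is $(\cdot,\cdot)/2$. By Witt's theorem over local rings, which includes the case $p=2$ (\cite{K} Section 4), there is an isometry $\tau$ of $L\otimes\Z_p$ with $\tau\beta'=\beta$. It induces an isomorphism
\begin{equation*}
 \coprod_k\pi_{k\beta'}\otimes\Q_p\rightarrow\coprod_k\pi_{k\beta}\otimes\Q_p
\end{equation*}
of vertex algebras which preserves $\omega$ and the $\Z_p$-forms. By \eqref{formonP} it therefore preserves $P$ and $N$. For $\delta\in L$, it identifies $M_{\tau^{-1}\delta}$ with $\coprod_k\pi_{\delta+k\beta}\otimes\Q_p$, compatibly with the lattices. So if the $a^{(k)}$ have the required properties for $\tau^{-1}a$, then the $\tau a^{(k)}$ have them for $a$.
\end{proof}

We can now transport these series to the moonshine module.

\begin{theo}\label{monsterint}
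Suppose $V=V^\natural$, $p$ is a prime, $R$ is as in Theorem \ref{carnahan}, and $\alpha\notin p\II$. Then every element of $\fm_{R,\alpha}$ is a sum of classes of vectors which are integrable over $R$.
\end{theo}
\begin{proof}
By Corollary \ref{monsterform}, $\fm_{R,\alpha}$ is the image of $P_{R,\alpha}$. The latter is the sum of its $H$-eigenspaces, and every character of $H$ has a non-trivial kernel. So we need only consider the class of a vector $a\in P_{R,\alpha}$ fixed by some $g\neq 1$ in $H$.

Write $P'$ and $N'$ for the spaces $P$ and $N$ attached to $V_\Lambda$. Using \eqref{orbifold} we identify $W_R^g$ with $V_{L,R}^\sigma$, and we view $a$ as an element of $P'_R$. Let $\fa$ be the Lie algebra of operators on $V_{L,K}$ spanned by the zero modes of vectors in $P'_K\cap(V_\Lambda\otimes\pi_{k\alpha})_K$ for $k>0$. It is positive when graded by $k$, and $\sigma$ acts on $B=U(\fa,V_{L,R})$.

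Each $L$-homogeneous component of $a$ has degree $(\lambda;\alpha)\notin pL$, and $P'_R=P'_{\Z_p}\otimes R$. So by Proposition \ref{latticeint} there is an $a'$ of degree $\alpha$ with $a'-a\in N'_K$ and $a'_0\in B$. Averaging, we may assume $a'$ is fixed by $\sigma$. By Propositions \ref{issmooth} and \ref{pbw}, $a'_0$ has a $\sigma$-fixed lifting in $B$. Write its logarithm as $\sum a^{(k)}_0t^k$ with $a^{(1)}=a'$. Averaging again, we may assume that all the vectors $a^{(k)}$ are fixed by $\sigma$.

We can thus regard $a^{(k)}$ as an element of $P_{K,k\alpha}$ and form the series \eqref{phi} on $W_K$. Its coefficients preserve $V_{L,R}^\sigma=W_R^g$, which contains $\vac\otimes V_{\II,R}$. By Proposition \ref{criterion}, $a'$ is integrable over $R$.

Finally, $a'-a$ is orthogonal to $P_K^g$ by \eqref{formonP}. It is orthogonal to the other eigenspaces of $g$ because it is fixed by $g$. So $a'$ and $a$ have the same class in $\fm_K$.
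\end{proof}

\section{An integral form in $U(\fm)$}

The adjoint representation of $\fm$ is faithful, since the roots $(1,1)$ and $(1,2)$ generate $\II$. So we may define
\begin{equation*}
 U_\Z=U(\fm,\fm_\Z),\qquad U^\pm_\Z=U(\fn^\pm,\fm_\Z),\qquad U^0_\Z=U(\fh,\fm_\Z),\qquad \fg_\Z=U_\Z\cap\fm.
\end{equation*}
These are $\M$-invariant and preserve $\fm_\Z$. The Lie algebra $\fn^\pm$ is positive for the height $\pm(2m+n)$. Our second main result is:

\begin{theo}\label{kostant}
The Hopf algebra $U_\Z$ is an integral form of $U(\fm)$, with the following properties.
\begin{enumerate}
\item Multiplication is an isomorphism $U^-_\Z\otimes U^0_\Z\otimes U^+_\Z\rightarrow U_\Z$.
\item The Lie ring $\fg_\Z$ is an integral form of $\fm$ with $\fg_{\Z,0}=\II$, and $\fg_{\Z_p,\alpha}=\fm_{\Z_p,\alpha}$ whenever $\alpha\notin p\II$. In particular, $\fg_{\Z,\alpha}=\fm_{\Z,\alpha}$ for every primitive $\alpha$.
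\item There is an ordered homogeneous basis $\lbrace\xi_i\rbrace$ of $\fg_\Z$, with liftings in $U_\Z$, such that the finite ordered products $\prod_i\xi_i^{[k_i]}$ form a $\Z$-basis of $U_\Z$.
\end{enumerate}
\end{theo}
\begin{proof}
We first study $U^+_\Z$ one prime at a time. Given $p$, take $R$ as in Theorem \ref{carnahan}. The Hopf algebra $U(\fn^+_K,\fm_R)$ is smooth by Proposition \ref{issmooth}, and it is stable under $\mathrm{Gal}(K/\Q_p)$. As $R$ is unramified, Galois descent gives
\begin{equation*}
 U(\fn^+_K,\fm_R)=B_p\otimes_{\Z_p}R,\qquad B_p=U(\fn^+_K,\fm_R)\cap U(\fn^+_{\Q_p}).
\end{equation*}
Thus $B_p$ is a smooth Hopf $\Z_p$-subalgebra which preserves all tensor powers of $\fm_{\Z_p}$. By Theorem \ref{monsterint} and Lemma \ref{descends},
\begin{equation}\label{contains}
 \fm_{\Z_p,\alpha}\subseteq B_p\quad\mbox{for every root $\alpha$ of $\fn^+$ with $\alpha\notin p\II$.}
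\end{equation}

To glue the $B_p$, let $B'$ be the subring of $U(\fn^+)$ generated by the lattices $\fm_{\Z,(1,n)}$. These generate $\fn^+$ over $\Q$, so $B'$ is a lattice of full rank in each height. By \eqref{contains}, $B'\otimes\Z_p\subseteq B_p$ for all $p$. On the other hand, Lemma \ref{faithful} gives finitely many matrix coefficients of tensor powers of $\fm_\Z$ which separate the elements of $U(\fn^+)$ of a given height. The elements on which they are integral form a lattice $B''$, and in this height $B_p\subseteq B''\otimes\Z_p$ for all $p$. Hence in each height $B_p=B'\otimes\Z_p$ for all but finitely many $p$.

It follows that the set $B$ of elements of $U(\fn^+)$ lying in every $B_p$ is a lattice of full rank in each height, with $B\otimes\Z_p=B_p$ for all $p$. So $B$ is a smooth Hopf $\Z$-subalgebra preserving $\fm_\Z$. By Proposition \ref{pbw} it is spanned by coefficients of integral series, so $B\subseteq U^+_\Z$. Conversely $U^+_\Z\subseteq B_p$ for every $p$ by definition. Thus $U^+_\Z=B$ is an integral form of $U(\fn^+)$, with a basis as in Proposition \ref{pbw}. The same argument applies to $U^-_\Z$.

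Next let $h_1,h_2$ be a basis of $\II$, with dual basis $h_1^*,h_2^*$. An integral series for $\fh$ has the form $\exp h(t)$ with $h(t)\in\fh[[t_1,\ldots,t_j]]$. The series $\exp\,(h(t),\alpha)$ has integer coefficients for every root $\alpha$, and hence for every $\alpha\in\II$. Therefore $\exp h(t)=f_1^{h_1}f_2^{h_2}$, where $f_i=\exp\,(h(t),h_i^*)$ has integer coefficients and constant term $1$. Conversely, $(1+t)^{h_i}$ is an integral series, and it is a lifting of $h_i$. So $U^0_\Z$ has the basis $\binom{h_1}{k}\binom{h_2}{l}$ for $k,l\geq 0$.

Now let $\varphi$ be an integral series for $\fm$. Multiplication $U(\fn^-)\otimes U(\fh)\otimes U(\fn^+)\rightarrow U(\fm)$ is an isomorphism of graded coalgebras. So $\varphi=\varphi^-\varphi^0\varphi^+$, where the factors are group-like series over the three subalgebras, with constant term $1$ and the same homogeneity as $\varphi$. For a non-zero multi-index $k$,
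\begin{equation*}
 \varphi_k=\varphi^-_k+\varphi^0_k+\varphi^+_k+(\mbox{products of coefficients of lower total order}).
\end{equation*}
The operators $\varphi^-_k$, $\varphi^0_k$ and $\varphi^+_k$ respectively lower, preserve and raise the first coordinate of the degree. By induction on the total order, each of them preserves $\fm_\Z$. So the three factors are integral series and $U_\Z=U^-_\Z U^0_\Z U^+_\Z$. This proves (1). Multiplying the bases of the three factors shows that $U_\Z$ and $\fg_\Z$ are integral forms, that $\fg_{\Z,0}=\II$, and that (3) holds.

It remains to compare the root lattices when $\alpha\notin p\II$. We have $\fm_{\Z_p,\alpha}\subseteq\fg_{\Z_p,\alpha}$ by \eqref{contains} and its analogue for $\fn^-$. For the converse, choose $h\in\II$ with $(h,\alpha)$ prime to $p$. If $\xi\in\fg_{\Z_p,\alpha}$, then $(h,\alpha)\xi=-[\xi,h]\in\fm_{\Z_p}$, so $\xi\in\fm_{\Z_p}$.
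\end{proof}

\begin{rema}
The basis in (3) is a structural basis in the sense of \cite{B5}. It identifies the dual of the coalgebra $U_\Z$ with a ring of formal power series, and the multiplication of $U_\Z$ becomes a formal group law over $\Z$ with Lie ring $\fg_\Z$.
\end{rema}

\section{Application to groups and modules over commutative rings}

Let $A$ be the graded dual of $U^+_\Z$, and set $G^+=\mathrm{Spec}\,A$. For a commutative ring $k$, let $\widehat{\fm}_k$ be the completion of $\fm_\Z\otimes k$ in which we allow infinite sums whose heights $2m+n$ are bounded below.

\begin{corol}
The scheme $G^+$ is an affine group scheme over $\Z$ with an action of $\M$, and its coordinate ring is a polynomial ring. For every commutative ring $k$, the group $G^+(k)\rtimes\M$ acts on the Lie algebra $\widehat{\fm}_k$ by automorphisms. The group $G^+(\C)$ is the pro-unipotent group of the completion of $\fn^+\otimes\C$.
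\end{corol}
\begin{proof}
The ring $A$ is a commutative Hopf algebra, and it is polynomial by the proof of Proposition \ref{pbw}. The points of $G^+(k)$ are the group-like elements in the completion of $U^+_\Z\otimes k$ by height. They act on $\widehat{\fm}_k$ because $U^+_\Z$ preserves $\fm_\Z$, and they respect brackets because they are group-like. The last assertion follows from $U^+_\Z\otimes\Q=U(\fn^+)$.
\end{proof}

Thus $G^+$ is an integral model of the kind of pro-unipotent group studied in \cite{CJM}. We also obtain integral forms of modules, which can be reduced modulo any prime:

\begin{corol}
Suppose an $\fm$-module is generated by a highest weight vector $v$ of weight $\lambda\in\II$. Then $U_\Z v$ is a $U_\Z$-stable integral form of this module.
\end{corol}
\begin{proof}
Both $U^+_\Z$ and $U^0_\Z$ act on $v$ by integers, so $U_\Z v=U^-_\Z v$ by Theorem \ref{kostant}. This group is graded, is finitely generated in each degree, and spans the module over $\Q$.
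\end{proof}

\begin{rema}
We have considered three lattices in $\fm_\alpha$: the image of $P_{\Z,\alpha}$, the self-dual lattice $\fm_{\Z,\alpha}$, and $\fg_{\Z,\alpha}$. They agree at every prime not dividing $\alpha$. We have not determined whether they agree at the remaining primes, and neither main theorem depends on this.
\end{rema}

Finally, we explain why the liftings in Theorem \ref{kostant} cannot all be exponentials.

\begin{exam}\label{naive}
Let $p$ be a prime and $\alpha=(1,p)$. By self-duality there are $e\in\fm_{\Z,\alpha}$ and $f\in\fm_{\Z,-\alpha}$ with $\langle e,f\rangle=1$, and then $[e,f]=\alpha$. Let $v$ be a highest weight vector of weight $\lambda\in\II$, where $(\lambda,\alpha)=1$. Since $(\alpha,\alpha)=-2p$, we have $ef^kv=k(1+p(k-1))f^{k-1}v$, and therefore
\begin{equation*}
 \frac{e^p}{p!}\,\frac{f^p}{p!}\,v=\frac{1}{p!}\prod_{j=0}^{p-1}(1+pj)\,v\notin\Z v.
\end{equation*}
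So $U_\Z$ cannot contain both $e^p/p!$ and $f^p/p!$, although $e$ and $f$ both have liftings in $U_\Z$.
\end{exam}

\end{document}
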